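\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\natu}{\mathbb{N}}
\newcommand{\ftwo}{\mathbb{F}_2}
\newcommand{\bse}{\boldsymbol{e}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bskappa}{\boldsymbol{\kappa}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\wal}{\mathrm{wal}}
\newcommand{\nk}{\Vert\bsk\Vert_1}

\begin{document}

\title{A short proof that quantiles of randomized nets\\ give valid confidence intervals}
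\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pan proved that, for a class of infinitely differentiable integrands, an estimate from a randomized digital net is asymptotically as likely to fall below the integral as above it. Order statistics of a fixed number of replicates then give asymptotically valid confidence intervals. We give a short proof of this theorem under the same assumptions on the integrand. Its main ingredients are a count of three-term additive relations, which reduces to the AM--GM inequality, and one fractional moment bound. A single argument covers complete random designs and random linear scrambling, and gives the rate $O(m^{-1/2})$ with $2^m$ points for both. It needs no assumption on higher-order rank deficiencies, so it applies to linearly scrambled Sobol' points.
\end{abstract}

\section{Introduction}

Randomized quasi-Monte Carlo estimates $\mu=\int_{[0,1]^s}f(\bsx)\rd\bsx$ by the average $\hat\mu_m$ of $f$ over the $2^m$ points of a randomized digital net \cite{DP}. The accuracy of the estimate is judged from a few independent replicates. For nested uniform scrambling, $t$-intervals are supported in some cases by a central limit theorem of Loh \cite{Loh}. The random linear scrambling of Matou\v{s}ek \cite{Mat} behaves differently. For analytic integrands its error is usually super-polynomially small, while rare outliers dominate its variance \cite{PO1,PO2}. This suggests building intervals from order statistics, which requires $\mu$ to be nearly a median of $\hat\mu_m$.

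Near symmetry of the error was observed in \cite{LNOT}, and its skewness was bounded in \cite{PO3}. The median property itself is due to Pan \cite[Theorem 1]{Pan}, who proves that
$$\Pr(\hat\mu_m<\mu)+\tfrac12\Pr(\hat\mu_m=\mu)\to\tfrac12$$
in two settings. For complete random designs, \cite[Theorem 7]{Pan} gives the rate $O(m^{-1/2})$. For more general randomizations, \cite[Theorem 10]{Pan} gives the limit without a rate, assuming bounds on rank deficiencies of every order. We know of no other proof of these results. We prove the following statement, which contains both. Its hypotheses are given in Subsection~\ref{subsec:assumptions}.

\begin{theorem}\label{thm:main}
If the randomization satisfies Assumption~\ref{as:net} and the integrand satisfies Assumption~\ref{as:f}, then
$$\Pr(\hat\mu_m<\mu)=\tfrac12+O(m^{-1/2})\quad\text{and}\quad\Pr(\hat\mu_m>\mu)=\tfrac12+O(m^{-1/2}).$$
In particular, $\Pr(\hat\mu_m<\mu)+\frac12\Pr(\hat\mu_m=\mu)=\frac12+O(m^{-1/2})$.
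\end{theorem}

The plan of the proof is Pan's. One splits the Walsh expansion of the error, shows that the leading terms have independent signs by excluding minimal linear dependencies, and applies the Littlewood--Offord inequality of Erd\H{o}s \cite{Erd}. We also follow \cite{Pan} in using a product measure on Walsh indices, a device that goes back to Fristedt \cite{Fri}, and in using bits at high positions to decorrelate pairs of indices. Three changes shorten the argument.
\begin{itemize}
\item Linear dependencies of every length are controlled by one estimate for three summands, proved one bit at a time. This replaces the separate Chernoff analyses of short and long sums in \cite[Appendix B]{Pan}.
\item We look for dependencies among the high bits only. Their probabilities factor exactly, so general randomizations need no second proof.
\item One fractional moment bounds the whole remainder. This replaces the division by growth regime, by range of indices, and by typical and atypical indices in \cite[Section 3.2]{Pan}.
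\end{itemize}
No result of \cite{Pan} is used. Apart from basic properties of Walsh functions, the proof of Theorem~\ref{thm:main} has two outside inputs, both also used in \cite{Pan}: the partition count \eqref{eq:count} and Erd\H{o}s's inequality.

Section~\ref{sec:back} sets up the notation and the assumptions. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and derives the coverage of quantile intervals. Section~\ref{sec:schemes} checks Assumption~\ref{as:net} for the schemes of \cite{Pan} and for Sobol' points. Section~\ref{sec:discussion} comments on the method and its scope.

\section{Background and notation}\label{sec:back}

We write $\natu=\{1,2,\dots\}$, $\natu_0=\natu\cup\{0\}$ and $1{:}s=\{1,\dots,s\}$. Logarithms are natural unless a base is shown. The dimension $s$ and the integrand $f$ are fixed, and $m\to\infty$. Implied constants may depend on $s$, $f$ and the constants in the assumptions, but never on $m$ or on a Walsh index.

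\subsection{Digital nets and randomization}

Let $C=(C_1,\dots,C_s)$ be random matrices over $\ftwo$, each with $m$ columns and rows $C_j(\ell,:)$, $\ell\in\natu$. Let $D_1,\dots,D_s\in\ftwo^\natu$ consist of independent uniform bits, independent of $C$. For $v\in\ftwo^m$, let $\bsx_v\in[0,1]^s$ be the point whose $j$-th coordinate has binary digits $C_jv+D_j$. The estimator is
$$\hat\mu_m=2^{-m}\sum_{v\in\ftwo^m}f(\bsx_v),$$
which is denoted $\hat\mu_{m,\infty}$ in \cite{Pan}.

\subsection{Notation for Walsh indices}

We identify $\bsk=(k_1,\dots,k_s)\in\natu_0^s$ with the finite sets $\kappa_1,\dots,\kappa_s\subset\natu$ given by $k_j=\sum_{\ell\in\kappa_j}2^{\ell-1}$. Under bitwise addition $\oplus$, the set $\natu_0^s$ is a vector space over $\ftwo$, and linear independence refers to this structure. Put
$$\Vert\bsk\Vert_0=\sum_{j=1}^s|\kappa_j|,\qquad \nk=\sum_{j=1}^s\sum_{\ell\in\kappa_j}\ell,\qquad Q_N=\{\bsk\ne\bszero: \nk\le N\}.$$
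The elements of $Q_N$ are $s$-tuples of partitions into distinct parts. They obey a formula of Hardy--Ramanujan type \cite[Corollary 4]{PO2}: for a constant $c_s>0$,
\begin{equation}\label{eq:count}
|Q_N|\sim c_sN^{-1/4}\exp\bigl(\pi\sqrt{sN/3}\bigr)\qquad\text{as }N\to\infty.
\end{equation}

\subsection{Fourier--Walsh decomposition}

Let $\wal_{\bsk}(\bsx)=\prod_j\prod_{\ell\in\kappa_j}(-1)^{x_j(\ell)}$, where $x_j(\ell)$ is the $\ell$-th binary digit of $x_j$, and let $\hat f(\bsk)=\int_{[0,1]^s} f(\bsx)\wal_{\bsk}(\bsx)\rd\bsx$. Define
$$\bsk C=\sum_{j=1}^s\sum_{\ell\in\kappa_j}C_j(\ell,:),\quad Z(\bsk)=\boldsymbol{1}\{\bsk C=\bszero\},\quad S(\bsk)=\prod_{j=1}^s\prod_{\ell\in\kappa_j}(-1)^{D_j(\ell)}.$$
The indices with $Z(\bsk)=1$ form a subspace. The signs $S(\bsk)$ of linearly independent indices are independent and uniform on $\{-1,1\}$, and all signs are independent of $C$. We write $f^{|\bskappa|}$ for the derivative of $f$ of order $|\kappa_j|$ in each $x_j$.

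The next lemma is standard; see \cite{PO2} for the expansion and \cite{SY,Yos} for the bound. We include the short proof.

\begin{lemma}\label{lem:walsh}
Let $f\in C^\infty([0,1]^s)$. Almost surely,
\begin{equation}\label{eq:error}
\hat\mu_m-\mu=\lim_{L\to\infty}\ \sum_{\bsk\ne\bszero,\ \max_jk_j<2^L}Z(\bsk)S(\bsk)\hat f(\bsk).
\end{equation}
Moreover, $|\hat f(\bsk)|\le 2^{-\nk}\Vert f^{|\bskappa|}\Vert_{L^1}$ for every $\bsk$.
\end{lemma}

\begin{proof}
The Walsh sum of $f$ over $\max_jk_j<2^L$ averages $f$ over dyadic cubes of side $2^{-L}$, so it converges to $f$ uniformly on $[0,1)^s$. Almost surely no coordinate of any $\bsx_v$ is a dyadic rational, and then $2^{-m}\sum_v\wal_{\bsk}(\bsx_v)=Z(\bsk)S(\bsk)$. This gives \eqref{eq:error}.

Let $\Omega$ be the set of $\bsx\in[0,1)^s$ with $x_j(\ell)=0$ whenever $\ell\in\kappa_j$. Its translates by the subset sums of the vectors $2^{-\ell}\bse_j$, $j\in1{:}s$, $\ell\in\kappa_j$, tile the cube. Hence $\hat f(\bsk)$ is the integral over $\Omega$ of an iterated difference of $f$, and
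$$\hat f(\bsk)=\pm\int_{\Pi}\int_\Omega f^{|\bskappa|}\Bigl(\bsx+\sum_{j}\sum_{\ell\in\kappa_j}t_{j\ell}\bse_j\Bigr)\rd\bsx\rd\bst,\qquad \Pi=\prod_j\prod_{\ell\in\kappa_j}[0,2^{-\ell}].$$
The inner integral is at most $\Vert f^{|\bskappa|}\Vert_{L^1}$ in absolute value, and $\Pi$ has volume $2^{-\nk}$.
\end{proof}

\subsection{Assumptions}\label{subsec:assumptions}

\begin{assumption}\label{as:net}
There are constants $d\in\natu$ and $\rho\ge0$ such that:
\begin{itemize}
\item[(a)] the rows $C_j(\ell,:)$ with $\ell>dm$ are uniform on $\ftwo^m$, and are independent of one another and of the remaining rows;
\item[(b)] $p_m:=\sup_{\bsk\ne\bszero}\Pr(Z(\bsk)=1)=O(m^\rho2^{-m})$.
\end{itemize}
\end{assumption}

The condition on $f$ is exactly that of \cite[Theorem 6]{Pan}, under which Theorems 1, 7 and 10 of that paper are stated.

\begin{assumption}\label{as:f}
The integrand lies in $C^\infty([0,1]^s)$. There are constants $K,\alpha,c,\beta>0$ and a nonempty collection $\cj$ of subsets of $1{:}s$ such that, with $\Phi(\bsk)=\max_{J\in\cj}\prod_{j\in J}|\kappa_j|!$,
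\begin{itemize}
\item[(a)] $\Vert f^{|\bskappa|}\Vert_{L^1}\le K\alpha^{\Vert\bsk\Vert_0}\Phi(\bsk)$ for all $\bsk$;
\item[(b)] the set $G=\{\bsk:|\hat f(\bsk)|\ge c\,2^{-\nk}\beta^{\Vert\bsk\Vert_0}\Phi(\bsk)\}$ satisfies
$$\liminf_{N\to\infty}|G\cap Q_N|/|Q_N|>0.$$
\end{itemize}
\end{assumption}

The \emph{high part} $h(\bsk)$ of $\bsk$ is obtained by deleting all $\ell\le dm$ from every $\kappa_j$. The map $h$ is linear. We use Assumption~\ref{as:net}(a) only through the following fact.

\begin{lemma}\label{lem:factor}
Let $r\ge0$. If $h(\bsk_1),\dots,h(\bsk_r)$ are linearly independent and $h(\bsy)=\bszero$, then
$$\Pr\bigl(Z(\bsk_1)=\dots=Z(\bsk_r)=Z(\bsy)=1\bigr)=2^{-mr}\Pr(Z(\bsy)=1).$$
\end{lemma}

\begin{proof}
Condition on the rows with $\ell\le dm$. This determines $Z(\bsy)$, and each $\bsk_iC$ becomes $h(\bsk_i)C$ plus a constant. Linearly independent combinations of independent uniform rows are independent and uniform on $\ftwo^m$.
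\end{proof}

Since $Z(\bszero)=1$, the lemma gives $\Pr(Z(\bsk)=1)=2^{-m}$ when $h(\bsk)\ne\bszero$. In particular $p_m\ge2^{-m}$.

\section{Proof of main results}\label{sec:main}

Throughout this section both assumptions hold and $m$ is sufficiently large. Let $\delta>0$ be a constant, to be fixed in Subsection~\ref{subsec:step1}. Let $N$ be the largest integer with $|Q_N|\le\delta m2^m$, and put
$$Q=Q_N,\qquad \cv=\{\bsk\in Q:Z(\bsk)=1\},\qquad Y=\sum_{\nk>N}Z(\bsk)|\hat f(\bsk)|.$$
We will choose a deterministic threshold $T>0$ and a constant $c_1>0$, and show that each of the following holds with probability $1-O(1/m)$.
\begin{itemize}
\item \textbf{Step 1}: the set $\cv$ is linearly independent.
\item \textbf{Step 2}: $Y\le T$.
\item \textbf{Step 3}: at least $c_1m$ elements of $\cv$ satisfy $|\hat f(\bsk)|>T$.
\end{itemize}
These events depend only on $C$. When they occur, the error is within $T$ of a sum with independent signs, and that sum rarely falls in $[-T,T]$.

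All three steps use one weight. Let $q=\exp(-\pi\sqrt{s/(12N)})$ and $\tau=\pi^2s/(6\log2)$. By \eqref{eq:count}, $|Q|\sim\delta m2^m$ and $\pi\sqrt{sN/3}\sim m\log 2$. Consequently, whatever the value of $\delta$,
\begin{equation}\label{eq:scales}
N=O(m^2),\qquad q^m\to e^{-\tau},\qquad |Q_{N-bm}|\sim e^{-\tau b}|Q|\ \text{ for fixed }b\in\natu,
\end{equation}
where the last relation is another application of \eqref{eq:count}. Define
$$w(\bsk)=q^{\nk-N},\qquad B=\sum_{\bsk\in\natu_0^s}w(\bsk)=q^{-N}\prod_{\ell\ge1}(1+q^\ell)^s.$$
Then $w\ge1$ on $Q$. Under the probability distribution $w/B$ the bits of $\bsk$ are independent, and $\ell\in\kappa_j$ has probability $q^\ell/(1+q^\ell)$. Both $\log q^{-N}$ and $s\int_0^\infty\log(1+q^x)\rd x$ equal $\pi\sqrt{sN/12}$, so \eqref{eq:count} gives
\begin{equation}\label{eq:B}
B\le\exp\bigl(\pi\sqrt{sN/3}\bigr)=O(N^{1/4}|Q|)=O(m^{3/2}2^m).
\end{equation}

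\subsection{Proof of Step 1}\label{subsec:step1}

\begin{lemma}\label{lem:count}
There is $\eta>0$, depending only on $s$ and $d$, such that for large $m$ and all $\bsz\in\natu_0^s$,
\begin{align}
p_m\,\bigl|\{\bsk\in Q:h(\bsk)=h(\bsz)\}\bigr|&\le e^{-\eta m},\label{eq:fibre}\\
\bigl|\{(\bsk_0,\bsk_1,\bsk_2)\in Q^3:\bsk_0\oplus\bsk_1\oplus\bsk_2=\bsz\}\bigr|&\le 4^me^{-\eta m}.\label{eq:triple}
\end{align}
\end{lemma}

\begin{proof}
For $0<x<1$, the AM--GM inequality gives $3x^{4/3}<x+x+x^2$ and $3x^{2/3}<1+x+x$. Hence the three functions
$$\frac1{1+x},\qquad \phi_0(x)=\frac{1+3x^{4/3}}{(1+x)^2},\qquad\phi_1(x)=\frac{3x^{2/3}+x^2}{(1+x)^2}$$
are less than $1$ on $(0,1)$. Choose $\eta>0$ so that they are at most $e^{-2\eta}$ on $I=[e^{-(d+2)\tau},e^{-\tau/2}]$. By \eqref{eq:scales}, the $m$ numbers $q^\ell$ with $dm<\ell\le(d+1)m$ lie in $I$ for large $m$.

Under $w/B$, a bit at position $\ell$ takes a prescribed value with probability at most $1/(1+q^\ell)$. The cardinality in \eqref{eq:fibre} is therefore at most
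$$\sum_{h(\bsk)=h(\bsz)}w(\bsk)\le B\prod_{\ell>dm}(1+q^\ell)^{-s}\le Be^{-2\eta m}.$$
Let $z_{j\ell}$ denote the bits of $\bsz$. The cardinality in \eqref{eq:triple} is at most
$$\sum_{\bsk_0\oplus\bsk_1\oplus\bsk_2=\bsz}\bigl(w(\bsk_0)w(\bsk_1)w(\bsk_2)\bigr)^{2/3}=B^2\prod_{j=1}^s\prod_{\ell\ge1}\phi_{z_{j\ell}}(q^\ell)\le B^2e^{-2\eta m}.$$
Indeed, the sum factors over the positions $(j,\ell)$. Three bits with sum $0$ contain zero or two ones, and three bits with sum $1$ contain one or three ones, which gives the numerators of $\phi_0$ and $\phi_1$. Both claims now follow from \eqref{eq:B} and Assumption~\ref{as:net}(b).
\end{proof}

Because $\eta$ does not depend on $\delta$, we may now fix $\delta=\eta/2$.

\begin{theorem}\label{thm:step1}
The set $\cv$ is linearly dependent with probability at most $2e^{-\eta m/2}$.
\end{theorem}

\begin{proof}
Call a tuple $(\bsk_0,\dots,\bsk_r)$ of distinct elements of $Q$, with $r\ge0$, a \emph{circuit} if its high parts form a minimal linearly dependent family. For a circuit, $h(\bsk_1),\dots,h(\bsk_r)$ are independent and $\bsy=\bsk_0\oplus\dots\oplus\bsk_r$ has $h(\bsy)=\bszero$. By Lemma~\ref{lem:factor}, the circuit lies in $\cv$ with probability $2^{-mr}\Pr(Z(\bsy)=1)$.

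For fixed $r$, we sum $\Pr(Z(\bsy)=1)$ over all circuits.
\begin{itemize}
\item If $\bsy\ne\bszero$, this probability is at most $p_m$, and $\bsk_1,\dots,\bsk_r$ determine $h(\bsk_0)$. By \eqref{eq:fibre}, these circuits contribute at most $|Q|^re^{-\eta m}$.
\item If $\bsy=\bszero$, then $r\ge2$ because the $\bsk_i$ are distinct and nonzero, and $\bsk_3,\dots,\bsk_r$ determine $\bsk_0\oplus\bsk_1\oplus\bsk_2$. By \eqref{eq:triple}, these circuits contribute at most $|Q|^{r-2}4^me^{-\eta m}\le|Q|^re^{-\eta m}$.
\end{itemize}
If $\cv$ is dependent, so is the family of its high parts. Then $\cv$ contains a circuit, in each of its $(r+1)!$ orderings. The probability of this is at most
\[
\sum_{r\ge0}\frac{2^{-mr}}{(r+1)!}\,2|Q|^re^{-\eta m}\le2\exp\bigl(2^{-m}|Q|-\eta m\bigr)\le2e^{-\eta m/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Step 2}

Under $w/B$, each $|\kappa_j|$ has mean $\nu=\sum_{\ell\ge1} q^\ell/(1+q^\ell)\le q/(1-q)=O(m)$. Put
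$$\Delta(\bsk)=\sum_{j=1}^s\bigl||\kappa_j|-\nu\bigr|,\qquad \Theta=m^{\nu\max_{J\in\cj}|J|}.$$
A sum $n$ of independent Bernoulli variables with mean $\nu$ satisfies
$$\e\, e^{t(n-\nu)}\le e^{\nu(e^t-1-t)}\le e^{\nu t^2}\qquad\text{for }|t|\le1.$$
Taking $t=\pm m^{-1/2}$ and using the independence of the $s$ coordinates, we get
\begin{equation}\label{eq:mgf}
\sum_{\bsk\in\natu_0^s}w(\bsk)e^{\Delta(\bsk)/\sqrt m}\le B\,(2e^{\nu/m})^s=O(m^{3/2}2^m).
\end{equation}
The next lemma restates Assumption~\ref{as:f} in terms of $\Delta$ and $\Theta$.

\begin{lemma}\label{lem:size}
There is a constant $A>0$ such that
\begin{align}
|\hat f(\bsk)|&\le\Theta\,2^{-\nk}\,m^{\Delta(\bsk)}\,e^{A(m+\nk/m)}&&\text{for all }\bsk,\label{eq:upper}\\
|\hat f(\bsk)|&\ge\Theta\,2^{-\nk}\,m^{-\Delta(\bsk)}\,e^{-A(m+\nk/m)}&&\text{for }\bsk\in G.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Every $n\in\natu_0$ satisfies $n\le m+n^2/m$ and
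$$e^{-m}\le n!/m^n\le(n/m)^n\le e^{n^2/m}.$$
Also $\sum_j|\kappa_j|^2\le2\nk$, since the elements of $\kappa_j$ are distinct positive integers. For $\gamma\in\{\alpha,\beta\}$ it follows that
$$\log\bigl(\gamma^{\Vert\bsk\Vert_0}\Phi(\bsk)\bigr)=(\log m)\max_{J\in\cj}\sum_{j\in J}|\kappa_j|+O\bigl(m+\nk/m\bigr).$$
The maximum differs from $\nu\max_{J\in\cj}|J|$ by at most $\Delta(\bsk)$. Now \eqref{eq:upper} follows from Lemma~\ref{lem:walsh} and Assumption~\ref{as:f}(a), and \eqref{eq:lower} from the definition of $G$.
\end{proof}

Since $N=O(m^2)$, we can fix $a\in\natu$ and then define $T$ by
\begin{equation}\label{eq:T}
e^{m+A(m+N/m)}\le2^{am}\ \text{ for large }m,\qquad T=\Theta\,2^{-N+am}.
\end{equation}

\begin{theorem}\label{thm:step2}
$\Pr(Y>T)=O(1/m)$.
\end{theorem}

\begin{proof}
Let $\nk>N$. For large $m$ we have $e^{A/m}/2\le e^{-1/2}$, so \eqref{eq:upper} and \eqref{eq:T} give
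$$|\hat f(\bsk)|/T\le e^{-m}\,m^{\Delta(\bsk)}\,e^{-(\nk-N)/2}.$$
Raise this to the power $\theta=1/(\sqrt m\log m)$. Because $\log(1/q)=O(1/m)$, we have $e^{-\theta/2}\le q$ for large $m$, and hence
$$\bigl(|\hat f(\bsk)|/T\bigr)^\theta\le e^{-\sqrt m/\log m}\,e^{\Delta(\bsk)/\sqrt m}\,w(\bsk).$$
By Markov's inequality, the subadditivity of $x\mapsto x^\theta$, and \eqref{eq:mgf},
\[
\Pr(Y>T)\le p_m\sum_{\nk>N}\bigl(|\hat f(\bsk)|/T\bigr)^\theta=O\bigl(m^{\rho+3/2}e^{-\sqrt m/\log m}\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Step 3}

\begin{theorem}\label{thm:step3}
There is $c_1>0$ such that, with probability $1-O(1/m)$, at least $c_1m$ elements of $\cv$ satisfy $|\hat f(\bsk)|>T$.
\end{theorem}

\begin{proof}
Let $b=2a+1$ and
$$W=\{\bsk\in G\cap Q_{N-bm}:\ \Delta(\bsk)\le m/\log m,\ h(\bsk)\ne\bszero\}.$$
By \eqref{eq:lower} and \eqref{eq:T}, every $\bsk\in W$ has $|\hat f(\bsk)|\ge\Theta\,2^{-N+bm-am}>T$.

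By Assumption~\ref{as:f}(b) and \eqref{eq:scales}, $|G\cap Q_{N-bm}|\ge3c_1m2^m$ for some $c_1>0$. The condition on $\Delta$ removes $O(m^{3/2}2^me^{-\sqrt m/\log m})$ indices by \eqref{eq:mgf}. The condition on $h$ removes at most $2^me^{-\eta m}$ by \eqref{eq:fibre}. Hence $U=\sum_{\bsk\in W}Z(\bsk)$ has mean $2^{-m}|W|\ge2c_1m$.

Let $\bsk\ne\bsk'$ lie in $W$. If $h(\bsk)\ne h(\bsk')$, these nonzero vectors are linearly independent, so $Z(\bsk)$ and $Z(\bsk')$ are uncorrelated by Lemma~\ref{lem:factor}. Otherwise that lemma, with $\bsy=\bsk\oplus\bsk'$, gives $\e[Z(\bsk)Z(\bsk')]\le2^{-m}p_m$. By \eqref{eq:fibre},
$$\var(U)\le2^{-m}|W|(1+e^{-\eta m})\le2\,\e U.$$
Chebyshev's inequality yields $\Pr(U<c_1m)\le8/\e U=O(1/m)$.
\end{proof}

\subsection{Main results}

We use Erd\H{o}s's inequality \cite{Erd} in the following form. Let $S_1,\dots,S_n$ be independent uniform signs, and let $|a_i|>T$ for all $i$. Then $\sum_ia_iS_i$ lies in a given closed interval of length $2T$ with probability at most $2^{-n}\binom{n}{\lfloor n/2\rfloor}\le n^{-1/2}$. (For positive $a_i$, the sets $\{i:S_i=1\}$ that put the sum in the interval form an antichain, and Sperner's theorem applies.)

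\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:step1}--\ref{thm:step3}, the events of Steps 1--3 all occur with probability $1-O(1/m)$. Condition on a value of $C$ for which they do, and let
$$X=\sum_{\bsk\in\cv}S(\bsk)\hat f(\bsk).$$
By Step 1 the signs in $X$ are independent, so $X$ is symmetric. By Step 3 and Erd\H{o}s's inequality, applied after fixing the signs of the terms with $|\hat f(\bsk)|\le T$, we have $\Pr(|X|\le T\mid C)\le(c_1m)^{-1/2}$. By Step 2 and \eqref{eq:error}, $|\hat\mu_m-\mu-X|\le T$. Therefore
$$\Pr(\hat\mu_m>\mu\mid C)\ge\Pr(X>T\mid C)\ge\tfrac12\bigl(1-(c_1m)^{-1/2}\bigr),$$
and the same bound holds for $\Pr(\hat\mu_m<\mu\mid C)$. Averaging over $C$ shows that $\Pr(\hat\mu_m>\mu)$ and $\Pr(\hat\mu_m<\mu)$ are both at least $\frac12-O(m^{-1/2})$. Their sum is at most $1$, so both equal $\frac12+O(m^{-1/2})$, and $\Pr(\hat\mu_m=\mu)=O(m^{-1/2})$.
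\end{proof}

\begin{corollary}\label{cor:coverage}
Fix integers $1\le\ell<u\le r$, and let $\hat\mu_m^{(1)}\le\dots\le\hat\mu_m^{(r)}$ be the order statistics of $r$ independent copies of $\hat\mu_m$. Under Assumptions~\ref{as:net} and~\ref{as:f},
$$\Pr\bigl(\hat\mu_m^{(\ell)}\le\mu\le\hat\mu_m^{(u)}\bigr)=2^{-r}\sum_{i=\ell}^{u-1}\binom ri+O(m^{-1/2}).$$
\end{corollary}

\begin{proof}
With probability $1-O(m^{-1/2})$ no copy equals $\mu$. In that case the interval covers $\mu$ exactly when the number of copies below $\mu$ lies in $\{\ell,\dots,u-1\}$. This number is binomial with $r$ trials and success probability $\frac12+O(m^{-1/2})$.
\end{proof}

\section{Application to specific randomizations}\label{sec:schemes}

\paragraph{Complete random designs.} Here all entries of $C$ are independent uniform bits. Assumption~\ref{as:net} holds with $d=1$ and $p_m=2^{-m}$, so Theorem~\ref{thm:main} contains \cite[Theorem 7]{Pan}.

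\paragraph{Schemes of finite marginal order.} The first hypothesis of \cite[Theorem 10]{Pan} is that the scheme has finite marginal order, which is Assumption~\ref{as:net}(a). The second is that, for every $r\in\natu$, the rank deficiency
$$R_{m,r}=mr+\sup_{\bsk_1,\dots,\bsk_r\text{ linearly independent}}\log_2\Pr\bigl(Z(\bsk_1)=\dots=Z(\bsk_r)=1\bigr)$$
is at most $(2^r+2r-1)s\log_2(m+1)$. The case $r=1$ says that $p_m\le(m+1)^{3s}2^{-m}$, which gives Assumption~\ref{as:net}(b). Thus Theorem~\ref{thm:main} contains \cite[Theorem 10]{Pan}, adds a rate, and drops the conditions for $r\ge2$. Those conditions do not follow from the one for $r=1$, as an example in \cite[Section 5]{PO3} shows.

\paragraph{Random linear scrambling.} Here $C_j=M_j\mathcal{C}_j$, where $\mathcal{C}_j\in\ftwo^{m\times m}$ is fixed and $M_j\in\ftwo^{\natu\times m}$ is lower triangular, with ones on the diagonal and independent uniform bits below it.

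\begin{corollary}\label{cor:sobol}
Suppose that $\mathcal{C}_1,\dots,\mathcal{C}_s$ are nonsingular and generate a $(t,m,s)$-net in base $2$ with $t=O(\log m)$. If $f$ satisfies Assumption~\ref{as:f}, then the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:coverage} hold under random linear scrambling.
\end{corollary}

\begin{proof}
The rows of $M_j$ with $\ell>m$ are independent and uniform, and multiplication by a nonsingular matrix preserves this. So Assumption~\ref{as:net}(a) holds with $d=1$. By \cite[Corollary 1]{PO2}, such matrices satisfy $p_m\le2^{-m+t+s}$, which gives Assumption~\ref{as:net}(b).
\end{proof}

The generating matrices of a Sobol' sequence are nonsingular and have $t$ bounded in $m$ \cite{DP}, so Corollary~\ref{cor:sobol} applies to them.

\section{Discussion}\label{sec:discussion}

The main saving comes from \eqref{eq:triple}. Replacing the indicator of $Q$ by the weight $w$, which is Rankin's trick, loses a power of $m$. If this is done for every member of a long dependency, as in \cite[Lemma 5]{Pan}, the loss grows with the length and must be offset by an estimate that improves with the length. We pay the loss for at most three members and count the others freely, so the union bound is an exponential series. The exponent $2/3$ is the one in Young's convolution inequality, and the two AM--GM inequalities say that Young's inequality on $\ftwo$ is strict for a biased bit. Proving convolution bounds on the discrete cube one coordinate at a time is a familiar method; see, for example, Kane and Tao \cite{KT}.

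Steps 1--3 each fail with probability $O(1/m)$, so the rate $m^{-1/2}$ comes entirely from Erd\H{o}s's inequality. Like the main theorem of \cite{Pan}, Theorem~\ref{thm:main} concerns infinite precision and requires the nondegeneracy condition in Assumption~\ref{as:f}(b). We have not revisited the results of that paper on finite precision and interval length. Its questions about degenerate and finitely differentiable integrands are not settled by our argument.

\end{document}
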